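\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{\mathrm{G}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Exceptional collections and equivariant Chow motives]{Exceptional collections and equivariant Chow motives without Riemann--Roch}
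\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C15, 14F08, 14L30}
\keywords{Equivariant Chow motive, full exceptional collection, Lefschetz motive, decomposition of the diagonal.}

\begin{abstract}
A theorem of Tabuada states that, for a finite group $\cG$, a full exceptional collection of $\cG$-invariant objects on a smooth projective $\cG$-scheme forces its $\cG$-equivariant Chow motive to be of Lefschetz type. We give a short elementary proof, valid in every characteristic. It uses no noncommutative motives and no equivariant $K$-theory. It also dispenses with the Riemann--Roch theorem and with the bijectivity of the Chern character, on which earlier proofs rely even for the trivial group. As a byproduct, we bound the denominators which are needed.
\end{abstract}

\maketitle

\section{Introduction}

A {\em full exceptional collection} on a smooth projective scheme $X$, over a field $k$, is a sequence $(\cE_1,\ldots,\cE_n)$ of generators of the triangulated category of perfect complexes $\perf(X)$ such that $\RHom(\cE_i,\cE_i)=k$ and $\RHom(\cE_j,\cE_i)=0$ for $i<j$. Suppose that a finite group $\cG$ acts on $X$. An object $\cE$ is {\em $\cG$-invariant} if $\sigma^\ast\cE\simeq\cE$ for all $\sigma\in\cG$; no compatibility between these isomorphisms is required. Following Laterveer \cite{Laterveer}, and Iyer and M\"uller-Stach \cite{IM}, $X$ has a $\cG$-equivariant Chow motive $\fh^\cG(X)_\bbQ$; see \S\ref{sub:motives}. Writing $\bbL$ for the $\cG$-equivariant Lefschetz motive, we give a new proof of the following result of Tabuada \cite[Thm.~1.2]{Tabuada}:

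\begin{theorem}\label{thm:main}
Let $(\cE_1,\ldots,\cE_n)$ be a full exceptional collection of $\cG$-invariant objects on a smooth projective $\cG$-scheme $X$. Then
\begin{equation}\label{eq:main}
\fh^\cG(X)_\bbQ\simeq\bbL^{\otimes r_1}\oplus\cdots\oplus\bbL^{\otimes r_n}
\end{equation}
for some integers $0\leq r_i\leq\dim(X)$. Moreover, $\bbL^{\otimes r}$ occurs $\dim\CH^r(X)_\bbQ$ times.
\end{theorem}

The assumption $\mathrm{char}(k)\nmid|\cG|$, which is in force in \cite{Tabuada}, is not needed.

The idea is to let the correspondence $\ch(\cO_\Delta)$, where $\Delta\subset X\times X$ is the diagonal, act on the ordinary Chow ring $\CH^\ast(X)_\bbQ$. This operator is unipotent, and its image lies in the span of the classes $\ch(\cE_i)$. Hence these classes span $\CH^\ast(X)_\bbQ$, and so $\cG$ acts trivially on it. Any homogeneous basis of $\CH^\ast(X)_\bbQ$ then provides the isomorphism \eqref{eq:main}.

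\subsection*{Relation with earlier work}
The proof in \cite{Tabuada}, the only one we know for a general $\cG$, is an application of a theory of equivariant noncommutative motives. It attaches a $2$-cocycle to each $\cE_i$, decomposes the noncommutative motive of $X$ accordingly, and removes the cocycles by localizing the representation ring of $\cG$. It then passes to an orbit category of Chow motives, by means of Panin's motivic category and of the equivariant Riemann--Roch theorem \cite{EG-RR}, and finally lifts the decomposition from there. None of these steps occurs below. (That theory has other applications, which we do not revisit.)

For the trivial group, the theorem was proved by Marcolli--Tabuada \cite{MT}, by Galkin--Katzarkov--Mellit--Shinder \cite[Prop.~2.1]{GKMS}, and by Vial \cite[\S2]{Vial}. As Gorchinskiy points out in \cite[\S3]{Gorchinskiy}, all three proofs depend on the isomorphism $\ch\colon K_0(X)_\bbQ\simeq\CH^\ast(X)_\bbQ$. The most direct one, and the closest to ours, is that of \cite{GKMS}. It quotes the fullness of the collection $(\cE_i\boxtimes\cE_j)$ on $X\times X$, applies Grothendieck--Riemann--Roch to the diagonal, and concludes with a dual basis argument of the kind used by Ellingsrud--Str{\o}mme \cite{ES}. We borrow this last argument as our Step 3.

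What differs is the way to get there. The unipotence of $\ch(\cO_\Delta)$, which we check by counting the points of a linear section, takes the place of Riemann--Roch and at the same time disposes of the group action. The three lemmas below are known facts; we prove each of them directly, so that only the basic properties of Chow groups and of coherent sheaves are taken for granted. The use of the leading term of the Chern character of a kernel to compare motives goes back at least to Orlov \cite{Orlov}.

\subsection*{Notations}
The field $k$ is arbitrary, and $\cG$ is a finite group acting by $k$-automorphisms. The two projections $X\times X\to X$ are $p$ and $q$. We set $\cF\boxtimes\cE:=p^\ast\cF\otimes q^\ast\cE$ for perfect complexes and $b\times a:=p^\ast b\cdot q^\ast a$ for cycle classes. The degree of the zero-dimensional part of a class $a$ is denoted by $\deg(a)$, and $\cO(1)$ is a very ample line bundle on $X$.

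\section{Background on Chow groups and motives}\label{sec:background}

\subsection{Chow groups}\label{sub:chow}
Besides pull-backs, push-forwards and products, we use the following facts about a smooth quasi-projective scheme $Y$:
\begin{itemize}
\item[(i)] For $Z\subset Y$ closed, the sequence $\CH_\ast(Z)\to\CH_\ast(Y)\to\CH_\ast(Y\setminus Z)\to0$ is exact. Also, $\CH^\ast(Y)\simeq\CH^\ast(Y\times\mathbb{A}^m)$; see \cite[Prop.~1.8 and Thm.~3.3]{Fulton}.
\item[(ii)] The Chern character $\ch\colon K_0(Y)\to\CH^\ast(Y)_\bbQ$ is a ring homomorphism, commutes with pull-backs, and sends a line bundle $L$ to $e^{c_1(L)}$; see \cite[\S15.1]{Fulton}.
\item[(iii)] Filter $K_0(Y)$ by dimension of support. The assignment $[V]\mapsto[\cO_V]$ defines a surjection from $\CH_\ast(Y)$ onto the associated graded group; see \cite[Example~15.1.5]{Fulton}. In particular, $\dim\CH^\ast(Y)_\bbQ\geq\dim K_0(Y)_\bbQ$.
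\end{itemize}
Item (iii) is elementary. The map is well defined because the fibers over $0$ and $\infty$ of a dominant map from a variety to $\mathbb{P}^1$ have the same class in $K$-theory, and it is onto by d\'evissage.

\subsection{Equivariant motives}\label{sub:motives}
For a smooth projective $\cG$-scheme $Y$, Edidin--Graham \cite{EG} define $\CH^i_\cG(Y):=\CH^i((Y\times U)/\cG)$. Here $U$ is a $\cG$-stable open subset of a representation of $\cG$, with free action and with complement of codimension $>i$. By \S\ref{sub:chow}(i), the projection identifies $\CH^i(Y)$ with $\CH^i(Y\times U)$, as $\cG$-modules. Pull-back along $\pi\colon Y\times U\to(Y\times U)/\cG$ therefore gives a {\em forgetful map} $\CH^i_\cG(Y)\to\CH^i(Y)$. It respects pull-backs, proper push-forwards and products.

\begin{lemma}\label{lem:descent}
The forgetful map identifies $\CH^i_\cG(Y)_\bbQ$ with the subspace of $\cG$-invariant elements of $\CH^i(Y)_\bbQ$.
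\end{lemma}
\begin{proof}
Since $\pi$ is a $\cG$-torsor, we have $\pi_\ast\pi^\ast=|\cG|\cdot\id$ and $\pi^\ast\pi_\ast=\sum_{\sigma\in\cG}\sigma^\ast$. Hence the restriction of $\pi_\ast/|\cG|$ to the invariants is inverse to $\pi^\ast$.
\end{proof}

The category $\Chow^\cG(k)_\bbQ$ of \cite{Laterveer,IM} is built like the usual category of Chow motives, with $\CH_\cG^\ast$ in place of $\CH^\ast$. In particular, for $X$ of pure dimension $d$,
\begin{align*}
\Hom(\bbL^{\otimes r},\fh^\cG(X)_\bbQ)&=\CH^r_\cG(X)_\bbQ\,, & \Hom(\bbL^{\otimes r},\bbL^{\otimes s})&=\CH_\cG^{r-s}(\Spec(k))_\bbQ\,,\\
\Hom(\fh^\cG(X)_\bbQ,\bbL^{\otimes r})&=\CH^{d-r}_\cG(X)_\bbQ\,, & \mathrm{End}(\fh^\cG(X)_\bbQ)&=\CH^d_\cG(X\times X)_\bbQ\,,
\end{align*}
and the identity of $\fh^\cG(X)_\bbQ$ is the class of $\Delta$. By Lemma \ref{lem:descent}, these morphisms are just the $\cG$-invariant ordinary correspondences, composed in the ordinary way.

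\section{The diagonal}\label{sec:diagonal}

In this section $X$ is a connected smooth projective scheme of dimension $d$, and the group plays no role. The first lemma is usually deduced from Riemann--Roch; see \cite[Example~15.2.16]{Fulton}.

\begin{lemma}\label{lem:leading}
We have $\ch(\cO_\Delta)=[\Delta]+(\text{terms of codimension}>d)$.
\end{lemma}
\begin{proof}
The class $\ch(\cO_\Delta)$ vanishes on the complement of $\Delta$, so it comes from $\CH_\ast(\Delta)_\bbQ$. Thus $\ch_i(\cO_\Delta)=0$ for $i<d$, and $\ch_d(\cO_\Delta)=\lambda[\Delta]$ for some $\lambda\in\bbQ$.

To find $\lambda$, extend scalars to $\overline{k}$. For every closed point $x$, restriction to $X\times\{x\}$, which is transversal to $\Delta$, gives $\ch_d(\cO_x)=\lambda[x]$. Let $h:=c_1(\cO(1))$, and let $Z$ be a zero-dimensional intersection of $d$ hyperplane sections. Its length is $N:=\deg(h^d)>0$. The class $[\cO_Z]$ is a sum of $N$ classes of the form $[\cO_x]$, so $\deg\ch(\cO_Z)=\lambda N$. But the Koszul resolution gives $\ch(\cO_Z)=(1-e^{-h})^d=h^d$. Hence $\lambda=1$.
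\end{proof}

The second lemma is the $K_0$-version of the resolutions of the diagonal of Beilinson and Kapranov; see Kuznetsov \cite{Kuznetsov} for much more general results.

\begin{lemma}\label{lem:resolution}
Given a full exceptional collection $(\cE_1,\ldots,\cE_n)$ on $X$, there are $\cF_1,\ldots,\cF_n\in\perf(X)$ such that $[\cO_\Delta]=\sum_{i=1}^n[\cF_i\boxtimes\cE_i]$ in $K_0(X\times X)$.
\end{lemma}
\begin{proof}
The functor $-\boxtimes\cE\colon\perf(X)\to\perf(X\times X)$ has the right adjoint $H(\cE,-):=Rp_\ast(-\otimes q^\ast\cE^\vee)$. By the projection formula and flat base change,
\begin{equation}\label{eq:kunneth}
H(\cE,\cF\boxtimes\cE')\simeq\cF\otimes_k\RHom(\cE,\cE')\,.
\end{equation}
Set $\cK_n:=\cO_\Delta$. For $i=n,\ldots,1$, set $\cF_i:=H(\cE_i,\cK_i)$ and complete the counit of the adjunction to a distinguished triangle
\[
\cF_i\boxtimes\cE_i\too\cK_i\too\cK_{i-1}\too(\cF_i\boxtimes\cE_i)[1]\,.
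\]
It suffices to show that $\cK_0=0$.

We claim that $H(\cE_j,\cK_{i-1})=0$ for $j\geq i$, and argue by descending induction on $i$. For $j>i$, the functor $H(\cE_j,-)$ kills the first term of the triangle by \eqref{eq:kunneth}, and the second by induction. For $j=i$, the unit of the adjunction is invertible by \eqref{eq:kunneth}, so $H(\cE_i,-)$ turns the counit into an isomorphism. This proves the claim.

Thus $H(-,\cK_0)$ kills every $\cE_j$, and by fullness it kills $\cO(-m)$. In other words, $Rp_\ast(\cK_0\otimes q^\ast\cO(m))=0$ for all $m$. For $m\gg0$, Serre's theorem \cite[III, Thm.~8.8]{Hartshorne} says that each of the finitely many nonzero cohomology sheaves $\mathcal{M}$ of $\cK_0\otimes q^\ast\cO(m)$ has $R^{>0}p_\ast\mathcal{M}=0$ and is a quotient of $p^\ast p_\ast\mathcal{M}$. The first property forces $p_\ast\mathcal{M}=0$, and then the second forces $\mathcal{M}=0$. Hence $\cK_0=0$.
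\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

An exceptional object is indecomposable, so it is supported on a single connected component of $X$. The $\cE_i$ supported on a given component form a nonempty full exceptional collection on it. Since they are $\cG$-invariant, the component is $\cG$-stable. The motive of $X$ is therefore the direct sum of the motives of its components, and we may assume that $X$ is connected, of dimension $d$.

Let $A:=\CH^\ast(X)_\bbQ$. A class $\gamma\in\CH^\ast(X\times X)_\bbQ$ acts on $A$ by $\gamma_\ast(z):=q_\ast(p^\ast z\cdot\gamma)$. We have $[\Delta]_\ast=\id$ and $(b\times a)_\ast(z)=\deg(z\cdot b)\,a$, and a class of codimension $d+j$ raises codimensions by $j$. Lemmas \ref{lem:leading} and \ref{lem:resolution} give the identity
\begin{equation}\label{eq:key}
\sum_{i=1}^n\ch(\cF_i)\times\ch(\cE_i)=[\Delta]+(\text{terms of codimension}>d)\,.
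\end{equation}

\subsection*{Step 1: the action on $A$ is trivial}
The right-hand side of \eqref{eq:key} acts on $A$ as the identity plus a nilpotent operator, hence surjectively. The left-hand side maps $A$ into the span of $\ch(\cE_1),\ldots,\ch(\cE_n)$. So these classes span $A$. They are $\cG$-invariant, because $\sigma^\ast\ch(\cE_i)=\ch(\sigma^\ast\cE_i)=\ch(\cE_i)$.

\subsection*{Step 2: $A$ has dimension $n$}
Step 1 gives $\dim A\leq n$. The matrix of Euler characteristics $\chi(\cE_i,\cE_j)$ is unitriangular, so the classes $[\cE_i]$ are linearly independent in $K_0(X)_\bbQ$. Hence $\dim A\geq n$ by \S\ref{sub:chow}(iii).

\subsection*{Step 3: the isomorphism}
Choose a basis $a_1,\ldots,a_n$ of $A$ with $a_i\in\CH^{r_i}(X)_\bbQ$, where $0\leq r_i\leq d$. Expand the classes $\ch(\cE_i)$ in this basis and take the codimension $d$ part of \eqref{eq:key}. This yields classes $b_i\in\CH^{d-r_i}(X)_\bbQ$ such that
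\begin{equation}\label{eq:diagonal}
\sum_{i=1}^n b_i\times a_i=[\Delta]\,.
\end{equation}
Letting both sides act on $a_j$, we find $\sum_i\deg(a_j\cdot b_i)\,a_i=a_j$, that is,
\begin{equation}\label{eq:dual}
\deg(a_j\cdot b_i)=\delta_{ij}\,.
\end{equation}
By Step 1, the $a_i$ and $b_i$ are $\cG$-invariant. By Lemma \ref{lem:descent}, they are therefore morphisms
\[
a_i\colon\bbL^{\otimes r_i}\too\fh^\cG(X)_\bbQ\,,\qquad b_i\colon\fh^\cG(X)_\bbQ\too\bbL^{\otimes r_i}
\]
of $\Chow^\cG(k)_\bbQ$, whose compositions can be computed in the ordinary Chow groups. Now \eqref{eq:diagonal} reads $\sum_ia_i\circ b_i=\id$, and \eqref{eq:dual} reads $b_i\circ a_j=\delta_{ij}$. So $(a_i)$ and $(b_i)$ are mutually inverse isomorphisms between $\bigoplus_i\bbL^{\otimes r_i}$ and $\fh^\cG(X)_\bbQ$. By the choice of the basis, $r_i=r$ for exactly $\dim\CH^r(X)_\bbQ$ indices $i$. \qed

\section{Complements}

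The proof of Theorem \ref{thm:main} is complete. We record two further consequences of the argument, for $X$ connected of dimension $d\geq1$.

\begin{remark}[Optimal hypothesis]
Let $(\cE_1,\ldots,\cE_n)$ be any full exceptional collection on the $\cG$-scheme $X$. Then \eqref{eq:main} holds if and only if the classes $\ch(\cE_i)$ are $\cG$-invariant. Indeed, Steps 1--3 use nothing more. Conversely, an isomorphism \eqref{eq:main} gives a relation \eqref{eq:diagonal} with $\cG$-invariant $a_i$. Letting it act on $A$ shows that the $a_i$ span $A$, so $\cG$ acts trivially on $A$.
\end{remark}

\subsection{Coefficients}
Given a subring $R\subseteq\bbQ$, define $\Chow^\cG(k)_R$ by using $R$ instead of $\bbQ$ in \S\ref{sub:motives}.

\begin{proposition}
Under the assumptions of Theorem \ref{thm:main}, the decomposition \eqref{eq:main} holds in $\Chow^\cG(k)_R$ as soon as $(d-1)!\,|\cG|$ is invertible in $R$.
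\end{proposition}
\begin{proof}
By \S\ref{sub:chow}(i), the integral Chern classes satisfy $c_i(\cO_\Delta)=0$ for $0<i<d$ and $c_d(\cO_\Delta)=\mu[\Delta]$ with $\mu\in\bbZ$. Newton's formula then gives $\ch_d(\cO_\Delta)=(-1)^{d-1}\mu[\Delta]/(d-1)!$. Since $[\Delta]$ is not torsion, Lemma \ref{lem:leading} yields the classical value $\mu=(-1)^{d-1}(d-1)!$.

By Lemma \ref{lem:resolution}, $[\cO_\Delta]$ is an integral combination of exterior products of vector bundles. The formulas for the Chern classes of sums and tensor products therefore express $c_d(\cO_\Delta)$ as a sum of exterior products of integral classes. Dividing by $\mu$, we obtain $[\Delta]=\sum_lu_l\times v_l$ with $u_l,v_l\in\CH^\ast(X)_R$.

Every $z\in\CH^\ast(X)_R$ thus equals $\sum_l\deg(z\cdot u_l)\,v_l$. As in \cite{ES}, it follows that each $\CH^r(X)_R$ is finitely generated and torsion-free, hence free. In particular $\CH^\ast(X)_R$ embeds into $A$, so by Steps 1 and 2 it has trivial $\cG$-action and rank $n$. Expanding the $v_l$ in a homogeneous $R$-basis gives \eqref{eq:diagonal} over $R$. The rest of Step 3 is unchanged, because Lemma \ref{lem:descent} only requires division by $|\cG|$.
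\end{proof}

\begin{remark}[Trivial group]
For $\cG=1$, Bernardara--Tabuada \cite[\S2]{BT} obtained the decomposition after inverting $(2d)!$. The above proposition lowers this to $(d-1)!$, and for $d=2$ it recovers Vial's integral decomposition for surfaces with a full exceptional collection \cite[\S2]{Vial}. It does not recover Gorchinskiy's integral result for threefolds in characteristic $\neq2$ \cite{Gorchinskiy}.
\end{remark}

\end{document}
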